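\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\GD}{\Gamma_{\text{\rm\DJ}}}
\newcommand{\Pev}{P_{\rm ev}}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Voros symbols and uncoupled BPS structures]
{Voros symbols and uncoupled BPS structures:\\
a short proof via Gauss's summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
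Iwaki and Kidwai proved that the Borel-resummed Voros symbols of the
quantum curves of hypergeometric type solve Bridgeland's BPS
Riemann-Hilbert problem. We give a short proof of their theorem, for all
nine curves and all admissible parameters. An elementary estimate on a
real interval identifies one WKB integral with the asymptotic expansion
of Gauss's sum ${}_2F_1(a,b;c;1)$. Every path Voros coefficient follows
from this integral by symmetry and by the maximum principle. No free
energies, contiguity relations or difference equations are needed. We
also recover the expression of the $\tau$-function through the Voros
potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the relation, found by Iwaki and Kidwai
\cite{IK-I,IK-II}, between uncoupled BPS structures and the quantum
curves of topological recursion. Its setting is the family of
\emph{spectral curves of hypergeometric type}. Seven of these are listed
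in Table \ref{table:curves}. The other two, $y^2=x$ and $y^2=1/x$, have
zero charge lattice, so there is nothing to prove for them. Our aim is a
direct and elementary proof of the main theorem of \cite{IK-II}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccccc}\hline
Curve & $p$ & $N$ & Required to be nonzero & $P_2$ & $d$\\ \hline\hline
Gauss (HG) & $x(x-1)$ & $m_0^2(1-x)+m_1^2x-m_\infty^2x(1-x)$
 & $m_0m_1m_\infty$, $m_0\pm m_1\pm m_\infty$ & $0,1,\infty$ & $1$\\
Deg.\ Gauss & $x(x-1)$ & $m_1^2x-m_\infty^2x(1-x)$
 & $m_1m_\infty$, $m_1\pm m_\infty$ & $1,\infty$ & $2$\\
Legendre & $x^2-1$ & $m_\infty^2(x^2-1)$ & $m_\infty$ & $\infty$ & $4$\\
Kummer & $x$ & $x^2/4+m_\infty x+m_0^2$ & $m_0$, $m_0\pm m_\infty$ & $0$ & $1$\\
Whittaker & $x$ & $x^2/4-m_\infty x$ & $m_\infty$ & $\emptyset$ & $2$\\
Weber & $1$ & $x^2/4-m_\infty$ & $m_\infty$ & $\emptyset$ & $1$\\
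Bessel & $x$ & $x/4+m_0^2$ & $m_0$ & $0$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{The curves $y^2=Q(x)=N(x)/p(x)^2$. The set $P_2$ consists of the
double poles of $Q\,dx^2$, and $d$ is the BPS index appearing in
\eqref{eq:Omega}.}
\label{table:curves}
\end{table}

\subsection{BPS structures and quantum curves}

Each of these curves gives rise to two objects. The first is a BPS
structure $(\Gamma,Z,\Omega)$, which counts saddle trajectories of
$Q\,dx^2$ \cite{IK-I}. Following Bridgeland \cite{Bri19}, it poses a
Riemann-Hilbert problem for functions of a variable $\hbar$, with jumps
prescribed by $\Omega$. The second is the quantum curve
${\bm E}({\bm\nu})$, a differential equation which topological recursion
attaches to a choice of parameters $\bm\nu$ \cite{IKoT-I}. Integrating the
logarithmic derivative of its WKB solution along cycles $\gamma$ and paths
$\beta$ gives formal series in $\hbar$, the \emph{Voros coefficients}
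$V_\gamma$ and $V_\beta$. Their exponentials are the \emph{Voros symbols}.

\subsection{Brief review of the earlier proof}

The main difficulty in relating the two objects is to evaluate $V_\beta$.
In \cite{IK-II} this evaluation is taken from Iwaki-Koike-Takei
\cite[Theorem 3.1]{IKoT-II}. Those authors first express $V_\beta$ as a
difference of free energies, using the variational formulas of
topological recursion. They then derive three-term difference equations
for the free energy from contiguity relations, and solve them. The
argument is written out for the Gauss curve and has to be repeated for
each other curve. They do not use confluence, because ramification points
then collide with poles. The computations within WKB analysis in
\cite{Takei08,KoT11,AT,AU} are likewise based on ladder operators and
difference equations.

\subsection{Results}

We reprove the following statement, whose terms are defined in
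\S\ref{sec:BPS} and \S\ref{sec:voros}.

\begin{thm}[{\cite[Theorem 1.1]{IK-II}; Theorem \ref{thm:main} below}]
\label{thm:intro}
For every spectral curve of hypergeometric type and every $\bm\nu$, the
cycle and path Voros symbols of ${\bm E}({\bm\nu})$ are Borel summable
along all non-BPS rays. Their Borel sums give a meromorphic solution of
the Riemann-Hilbert problem of the almost-doubled BPS structure, with the
constant term $\xi_{\bm\nu}$ in \eqref{eq:xi}.
\end{thm}

Our evaluation of $V_\beta$ rests on two observations.
\begin{itemize}
\item For suitable real masses, the Gauss equation has no turning point
on $[0,1]$. The WKB integral over this interval is then the asymptotic
expansion of $\log{}_2F_1(a,b;c;1)$, up to elementary terms. Gauss's
summation formula evaluates it as a sum of Stirling series indexed by BPS
cycles (\S\ref{sec:gauss}).
\item The paths $\beta$ can be kept away from the turning points. The
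maximum principle therefore shows that $V_\beta$ is continuous under
confluence, whatever collisions occur. This gives the other six curves at
once (\S\ref{sec:confluence}).
\end{itemize}

We quote from \cite{IK-I} and \cite{IKoT-I} only the descriptions
\eqref{eq:Omega} and \eqref{eq:E} of the two objects named in the theorem.
Neither involves the values of Voros coefficients. Apart from these we
use classical facts about the hypergeometric and gamma functions and about
Borel summation. The formula of \cite[Theorem 1.2]{IK-II} for the
$\tau$-function follows as Corollary \ref{coro:tau}.

\subsection{Remarks}
\begin{enumerate}
\item Several of the ideas have precedents. For the Weber equation, the
evaluation of a Voros coefficient by comparison with exactly known
solutions goes back to Voros \cite{Voros83} and Shen-Silverstone
\cite{SS}. The expansion in \S\ref{sec:gauss} is a semiclassical analogue,
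for Eckart's potential \cite{Eckart}, of the trace identities of
Zakharov-Faddeev \cite{ZF}. Aoki-Takahashi-Tanda related ${}_2F_1$ to
Borel sums of WKB solutions \cite{ATT16}, and studied the confluence of
Voros coefficients of the Gauss equation \cite{ATT-conf}. Our last step,
which obtains the jumps from Euler's reflection formula, is the argument
of Bridgeland \cite{Bri19} and Barbieri \cite{Bar}. We include its proof.

\item The proof shows where the BPS indices come from on the WKB side.
The values $1$ and $-1$ belong to the denominator and the numerator of
Gauss's formula. The values $2$ and $4$ arise when two or four cycles of
index $1$ merge in a limit.

\item The comparison with the topological recursion partition function in
\cite[Theorem 1.4]{IK-II} is a separate statement about free energies,
and we do not treat it.
\end{enumerate}

\subsection{Organization}
In \S\ref{sec:BPS} we describe the Riemann-Hilbert problem and the BPS
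structures. In \S\ref{sec:voros} we compute the Voros coefficients, and in
\S\ref{sec:final} we deduce the theorem. Appendix \ref{app} checks our
form of ${\bm E}({\bm\nu})$ against \cite{IKoT-I}.

\section{Review of BPS structures of hypergeometric type}
\label{sec:BPS}

\subsection{BPS Riemann-Hilbert problem}

A finite, integral BPS structure $(\Gamma,Z,\Omega)$ consists of a lattice
$\Gamma$ with an antisymmetric integer pairing $\langle\cdot,\cdot\rangle$,
a homomorphism $Z:\Gamma\to\bbC$, and an even, finitely supported function
$\Omega:\Gamma\to\bbZ$. A class $\gamma$ with $\Omega(\gamma)\ne0$ is
called \emph{active}. It must have $Z(\gamma)\ne0$, and
$Z(\gamma)\mathbb R_{>0}$ is called a \emph{BPS ray}. The structure is
\emph{uncoupled} if any two active classes have zero pairing. We call a
function $\xi$ on $\Gamma$ \emph{twisted multiplicative} if
$\xi(\alpha+\alpha')=(-1)^{\langle\alpha,\alpha'\rangle}\xi(\alpha)\xi(\alpha')$.
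For a ray $\ell\subset\bbC^*$, let $\bbH_\ell$ be the open half-plane which
it bisects.

\begin{prob}[\cite{Bri19,Bar}]\label{prob}
Fix an uncoupled structure as above and a twisted multiplicative
$\xi:\Gamma\to\bbC^*$. For each non-BPS ray $\ell$, find meromorphic
functions $X_{\ell,\alpha}$ on $\bbH_\ell$, twisted multiplicative in
$\alpha\in\Gamma$, such that:
\begin{itemize}
\item[(RH1)] If non-BPS rays $\ell_1,\ell_2$, in clockwise order, bound an
acute sector $\Delta$, then on $\bbH_{\ell_1}\cap\bbH_{\ell_2}$
\[
X_{\ell_2,\alpha}=X_{\ell_1,\alpha}\prod_{Z(\gamma)\in\Delta}
(1-X_{\ell_1,\gamma})^{\Omega(\gamma)\langle\gamma,\alpha\rangle}.
\]
\item[(RH2)] $e^{Z(\alpha)/\hbar}X_{\ell,\alpha}\to\xi(\alpha)$ as
$\hbar\to0$ in $\bbH_\ell$.
\item[(RH3)] There is $k=k(\ell,\alpha)$ with
$|\hbar|^{-k}<|X_{\ell,\alpha}|<|\hbar|^k$ for all large
$\hbar\in\bbH_\ell$.
\end{itemize}
\end{prob}

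\subsection{Cycles and paths on the spectral curve}

Fix a row of Table \ref{table:curves}. The compactified curve
$\overline\Sigma$ is the Riemann surface of $\sqrt N=py$. It has genus
zero, and we write $\iota$ for its involution. Its branch locus
$\mathcal B\subset\bbP^1$ consists of two points: the zeros of $N$, with
$\infty$ included in the Bessel case.

The masses ${\bm m}=(m_s)$ are indexed by the set $\Pev$ of even order
poles of $Q\,dx^2$, which is disjoint from $\mathcal B$. Over $s\in\Pev$
lie two points $s_\pm$, at which $y\,dx$ has residues $\pm m_s$. (For the
Kummer curve with $m_\infty=0$ we fix the labels by continuity.) The
quotient $\partial_{m_s}N/p$ is constant for $s=\infty$, and is a constant
multiple of $1/(x-s)$ otherwise. Hence the form
\begin{equation}\label{eq:lambda}
\lambda_s:=\partial_{m_s}(y\,dx)=\frac{\partial_{m_s}N}{2p}\,\frac{dx}{\sqrt N}
\end{equation}
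has simple poles at $s_\pm$, with residues $\pm1$, and no other poles.

Let $D_\infty$ consist of all the $s_\pm$, together with the point over
$\infty$ in the Bessel case. Let
\[
\Gamma\subset H_1(\overline\Sigma\setminus D_\infty,\bbZ),\qquad
\Gamma^*\subset H_1(\overline\Sigma,D_\infty,\bbZ)
\]
be the sublattices on which $\iota$ acts by $-1$. The paths $\beta_s$ from
$s_-$ to $s_+$ form a basis of $\Gamma^*$. The first homology group is
generated by small positive circles $\gamma_a$ around the points
$a\in D_\infty$, with the single relation $\sum_a\gamma_a=0$. Thus
$\gamma=\sum_ak_a\gamma_a$ lies in $\Gamma$ exactly when $k_a+k_{\iota a}$
is independent of $a$. Such a class is determined by the integers
$n_s=k_{s_+}-k_{s_-}$, which all have the same parity, and are even in
the Bessel case. We identify $\gamma$ with the vector
$n=(n_s)\in\bbZ^{\Pev}$ and call it \emph{odd} or \emph{even} according to
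this parity. We write $e_s$ for the unit vectors.

\subsection{The almost-doubled BPS structure}

The central charge is $Z(\gamma)=\oint_\gamma y\,dx=2\pi i\,n\cdot{\bm m}$.
The BPS indices are tabulated in \cite[\S4]{IK-I} for generic masses, and
the same table defines them for all masses in \cite{IK-II}. In our
notation it reads
\begin{equation}\label{eq:Omega}
\Omega(n)=\begin{cases}
d & \text{if } n\in\{\pm1\}^{\Pev},\\
-1 & \text{if } n=\pm2e_s \text{ with } s\in P_2,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The \emph{almost-doubled} structure has lattice $\GD=\Gamma\oplus\Gamma^*$.
Its pairing vanishes on each summand and satisfies
$\langle\beta_s,\gamma\rangle=n_s$. The homomorphism $Z$ is extended by
zero on $\Gamma^*$, and $\Omega$ vanishes outside $\Gamma$. This structure
is uncoupled. The quadratic refinement of \cite{IK-II} is the twisted
multiplicative function given, for $\gamma\in\Gamma$ and
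$\beta\in\Gamma^*$, by
\[
\sigma(\gamma+\beta)=(-1)^{\langle\gamma,\beta\rangle}\sigma(\gamma),
\qquad
\sigma(\gamma)=\begin{cases}-1&\text{for odd }\gamma,\\
+1&\text{for even }\gamma.\end{cases}
\]

\section{Quantum curves and their Voros coefficients}
\label{sec:voros}

\subsection{Quantum curves of hypergeometric type}

Choose complex numbers ${\bm\nu}=(\nu_a)_{a\in D_\infty}$ with sum $1$. For
$s\in\Pev$ and $\gamma\in\Gamma$ put
\[
\nu_s=\nu_{s_+}-\nu_{s_-},\qquad \kappa_s=\nu_{s_+}+\nu_{s_-},\qquad
\hat m_s=m_s-\tfrac12\hbar\nu_s,\qquad \nu(\gamma)=\sum_sn_s\nu_s .
\]
The quantum curve is the equation whose WKB solution is the wave function
of topological recursion. By \cite[Theorem 3.5]{IKoT-I} (see Appendix
\ref{app}) it is
\begin{equation}\label{eq:E}
{\bm E}({\bm\nu}):\quad
\hbar^2\psi''+\hbar^2q_1\psi'+(-Q+\hbar r_1+\hbar^2r_2)\psi=0,
\end{equation}
where, with $s$ running over $\Pev$,
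\[
q_1=\frac{p'}p-\sum_{s\ne\infty}\frac{\kappa_s}{x-s},\qquad
r_1=\frac12\sum_s\nu_s\,\partial_{m_s}Q,\qquad
r_2=\frac12\sum_s\nu_{s_+}\nu_{s_-}\,\partial_{m_s}^2Q .
\]
In Schr\"odinger form, the only effect of $\bm\nu$ is to shift the masses.

\begin{lem}\label{lem:normal}
The function $f=\psi\exp(\frac12\int q_1dx)$ satisfies
\begin{equation}\label{eq:U}
\hbar^2f''=Uf,\qquad U=Q(x;\hat{\bm m})+\hbar^2R_p,\qquad
R_p=\frac{3p''}{8p}-\frac{(p')^2}{4p^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $4\nu_{s_+}\nu_{s_-}=\kappa_s^2-\nu_s^2$, Taylor's formula in
$\bm m$ gives \eqref{eq:U} with $R_p$ replaced by
\[
R=\tfrac12q_1'+\tfrac14q_1^2-\tfrac18\sum_s\kappa_s^2\,\partial_{m_s}^2Q .
\]
At a zero $s$ of $p$, put $\kappa=\kappa_s$ if $s\in\Pev$ and $\kappa=0$
otherwise. The coefficient of $(x-s)^{-2}$ in $R$ is
\[
-\tfrac12(1-\kappa)+\tfrac14(1-\kappa)^2-\tfrac14\kappa^2=-\tfrac14,
\]
as it is in $R_p$. This settles the case $p=x$, where $R$ is a multiple of
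$x^{-2}$. For $p=1$ we have $R=0=R_p$. If $\deg p=2$, then
$xq_1\to1+\kappa_\infty$ at infinity, and the same computation with
$\kappa=-\kappa_\infty$ gives $x^2R\to-\frac14$, again as for $R_p$. So
$(R-R_p)\,dx^2$ has at most three poles on $\bbP^1$, all simple, and
therefore vanishes.
\end{proof}

\subsection{Voros coefficients}

The Riccati equation $S'+S^2=U/\hbar^2$ has a unique formal solution
$S=y/\hbar+S_0+\hbar S_1+\cdots$. Its coefficients are meromorphic on
$\overline\Sigma$. Put
\[
\omega=\sum_{k\ge-1}\hbar^k\omega_k=\tfrac12(S-\iota^*S)\,dx,\qquad
\omega_{\ge1}=\sum_{k\ge1}\hbar^k\omega_k .
\]
The form $\omega$ is half the logarithmic differential of the ratio of the
two WKB solutions. It is therefore unchanged when we multiply the unknown
by a function of $x$ or change the coordinate. In particular, it is the
form denoted $dS^{\rm odd}_{\rm TR}$ in \cite{IK-II}. Being odd under
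$\iota$, it has no residues at the ramification points. Its first terms
are
\begin{equation}\label{eq:first}
\omega_{-1}=y\,dx,\qquad
\omega_0=-\frac{r_1\,dx}{2y}=-\frac12\sum_s\nu_s\lambda_s .
\end{equation}

\begin{dfn}
The \emph{Voros coefficients} of $\gamma\in\Gamma$ and $\beta\in\Gamma^*$
are $V_\gamma=\oint_\gamma\omega$ and $V_\beta=\int_\beta\omega_{\ge1}$.
The contours are chosen to avoid the ramification points.
\end{dfn}

We will express them through Stirling's series. To an expression
$u=z/\hbar+\eta$, with $z\in\bbC^*$ and $\eta\in\bbC$, we attach
\begin{equation}\label{eq:L}
L(u)=\sum_{k\ge1}\frac{B_{k+1}(1-\eta)}{k(k+1)}\,w^{-k},\qquad
\Lambda(u)=\frac{e^w\,\Gamma(u)}{\sqrt{2\pi}\,w^{u-1/2}},\qquad
w=\frac z\hbar .
\end{equation}
Here $B_k$ is the Bernoulli polynomial, and powers of $w$ take their
principal values. Stirling's formula \cite[(5.11.8)]{DLMF} states that
$\log\Lambda(u)\sim L(u)$ as $w\to\infty$ in any sector
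$|\arg w|\le\pi-\delta$. The identity $B_k(1-\eta)=(-1)^kB_k(\eta)$ gives
$L(1-u)=-L(u)$. For $\gamma\in\Gamma$ put
$u_\gamma=n\cdot\hat{\bm m}/\hbar$, and for active $\gamma$ put
\begin{equation}\label{eq:Lgamma}
L_\gamma=\begin{cases}
L(\frac12+u_\gamma)&\text{for odd }\gamma,\\[2pt]
\frac12L(u_\gamma)+\frac12L(1+u_\gamma)&\text{for even }\gamma.
\end{cases}
\end{equation}
In both cases $L_{-\gamma}=-L_\gamma$.

\begin{prop}\label{prop:voros}
For every curve in Table \ref{table:curves}, the forms $\omega_k$ with
$k\ge1$ are holomorphic away from the ramification points. Moreover,
\begin{align}
V_\gamma&=2\pi i\,u_\gamma=Z(\gamma)/\hbar-\pi i\,\nu(\gamma),
\label{eq:cycle}\\
V_\beta&=\sum_{\gamma}\Omega(\gamma)\,\langle\beta,\gamma\rangle\,L_\gamma,
\label{eq:path}
\end{align}
where the sum runs over one representative of each active pair
$\pm\gamma$.
\end{prop}

Formula \eqref{eq:cycle} follows from the first assertion and
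\eqref{eq:first} by taking residues. By linearity and \eqref{eq:Omega},
formula \eqref{eq:path} amounts to
\begin{equation}\label{eq:path-s}
V_{\beta_s}=d\sum_{n\in\{\pm1\}^{\Pev},\ n_s=1}L_n\ -\ 2L_{2e_s},
\end{equation}
where the last term is present only for $s\in P_2$. We prove the
holomorphy and \eqref{eq:path-s} in the next two subsections.

\subsection{The Gauss curve}\label{sec:gauss}

\begin{proof}[Proof of Proposition \ref{prop:voros} for the Gauss curve]
Here $U\,dx^2$ is the unique quadratic differential with at most double
poles, located at $s=0,1,\infty$, and with leading coefficients
$\hat m_s^2-\hbar^2/4$ there. A M\"obius map permuting these three points
therefore just permutes the $\hat m_s$. So it suffices to prove holomorphy
at finite $x$, and to compute $V_{\beta_0}$.

\smallskip\noindent\emph{The formal solution.}
Put $f=\sqrt{x(1-x)}\,\chi$ and $t=\log\frac x{1-x}$, and write a dot for
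$\partial_t=x(1-x)\partial_x$. Equation \eqref{eq:U} becomes
\begin{equation}\label{eq:chi}
\hbar^2\ddot\chi=W\chi,\qquad
W=\hat m_0^2(1-x)+\hat m_1^2x-\bigl(\hat m_\infty^2-\tfrac14\hbar^2\bigr)x(1-x).
\end{equation}
The quantity $\hbar\dot\chi/\chi$ obeys
\begin{equation}\label{eq:ric}
\hbar\dot Y+Y^2=W .
\end{equation}
Let $Y=\sum_{k\ge0}\hbar^kY_k$ be the formal solution with $Y_0=x(1-x)y$,
and split it into its odd and even parts under $\iota$. Then
\begin{equation}\label{eq:oddeven}
\omega=\hbar^{-1}Y^{\rm od}\,dt,\qquad
Y^{\rm ev}=-\tfrac12\hbar\,\partial_t\log Y^{\rm od},
\end{equation}
the second identity being the odd part of \eqref{eq:ric}. The recursion
for the $Y_k$ divides only by $2Y_0$, and $Y_0^2=N$. So each $Y_k$ is
holomorphic in $x$ and in the parameters wherever $N\ne0$. At $x=s\in\{0,1\}$
the vector field $\partial_t$ vanishes, and \eqref{eq:ric} gives
$Y=\pm\hat m_s$. Hence $Y_k$ vanishes at $x=0,1$ for $k\ge2$. It follows
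that $\omega_k$, for $k\ge1$, is holomorphic in $x$ and in the parameters
wherever $N\neq0$.

We claim that
\begin{equation}\label{eq:key}
\int_{0_+}^{1_-}\omega_{\ge1}
=L_{2e_0}+L_{2e_1}-L_{(1,1,1)}-L_{(1,1,-1)},
\end{equation}
where vectors are written as $(n_0,n_1,n_\infty)$. The coefficients on both
sides are holomorphic in $(m_s,\nu_s)_s$ on a connected open subset of
$\bbC^6$. We may therefore assume that these parameters are real, with
$m_0,m_1>m_\infty>0$. Then $N>0$ on $[0,1]$, and the lift of $[0,1]$ on
which $Y_0>0$ runs from $0_+$ to $1_-$. We work on this lift, with
$\hbar>0$ small.

\smallskip\noindent\emph{The exact solution.}
The exponents of \eqref{eq:chi} at $0$, $1$ and $\infty$ are
$\pm\hat m_0/\hbar$, $\pm\hat m_1/\hbar$ and
$\frac12\pm\hat m_\infty/\hbar$. So it has the solution
\[
\chi=x^{\hat m_0/\hbar}(1-x)^{-\hat m_1/\hbar}F(x),\qquad
F(x)={}_2F_1\bigl(\tfrac12+u_{(1,-1,1)},\,\tfrac12+u_{(1,-1,-1)};\,
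1+u_{2e_0};\,x\bigr).
\]
Gauss's formula \cite[(15.4.20)]{DLMF} states that
${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$
when $c>0$ and $c-a-b>0$. Here $c-a-b=u_{2e_1}>0$. Using
$\Gamma(1+u)=u\Gamma(u)$, we obtain
\begin{equation}\label{eq:gauss}
\sqrt{\frac{\hat m_1}{\hat m_0}}\;F(1)=
\frac{\sqrt{\Gamma(u_{2e_0})\Gamma(1+u_{2e_0})\,
\Gamma(u_{2e_1})\Gamma(1+u_{2e_1})}}
{\Gamma(\frac12+u_{(1,1,1)})\,\Gamma(\frac12+u_{(1,1,-1)})}.
\end{equation}
By Stirling's formula, the positive powers of $\hbar$ in the asymptotic
expansion of the logarithm of \eqref{eq:gauss} form the right side of
\eqref{eq:key}. We now show that they also form the left side.

\smallskip\noindent\emph{Comparison.}
Both $\chi$ and $\dot\chi$ are positive near $t=-\infty$, and they stay
positive because $W>0$. Thus $\mathcal Y=\hbar\dot\chi/\chi$ is a positive
solution of \eqref{eq:ric}, and it tends to $\hat m_0$ as $t\to-\infty$.
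Fix $j\ge1$ and let $Y_{\le j}=\sum_{k\le j}\hbar^kY_k$. The error
$E=W-\hbar\dot Y_{\le j}-Y_{\le j}^2$ is a polynomial in $\hbar$ divisible
by $\hbar^{j+1}$. Its coefficients are smooth in $x\in[0,1]$ and vanish at
both ends, so $\int_{\mathbb R}|E|\,dt=O(\hbar^{j+1})$. The difference
$D=\mathcal Y-Y_{\le j}$ satisfies
\[
\hbar\dot D+(\mathcal Y+Y_{\le j})D=E,\qquad D(-\infty)=0,
\]
and $\mathcal Y+Y_{\le j}\ge\delta:=\frac12\min Y_0>0$ for small $\hbar$.
Therefore
\[
|D(t)|\le\frac1\hbar\int_{-\infty}^te^{-\delta(t-t')/\hbar}|E(t')|\,dt',
\qquad\text{so}\qquad
\int_{\mathbb R}|D|\,dt\le\frac1\delta\int_{\mathbb R}|E|\,dt=O(\hbar^{j+1}).
\]
Since $F(0)=1$ and
$\hbar\,\partial_t\log F=\mathcal Y-\hat m_0(1-x)-\hat m_1x$, it follows that
\[
\log F(1)=\frac1\hbar\int_{\mathbb R}
\bigl(Y_{\le j}-\hat m_0(1-x)-\hat m_1x\bigr)\,dt+O(\hbar^j).
\]
As $j$ is arbitrary, the coefficient of $\hbar^k$ in the expansion of
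$\log F(1)$ is $\int_{\mathbb R}Y_{k+1}\,dt$ for every $k\ge1$. By
\eqref{eq:oddeven}, the odd part of $Y_{k+1}$ contributes
$\int_{0_+}^{1_-}\omega_k$, and the even part contributes the coefficient
of $\hbar^k$ in $-\frac12\log(\hat m_1/\hat m_0)$. The latter is cancelled
by the square root on the left of \eqref{eq:gauss}. This proves
\eqref{eq:key}.

\smallskip\noindent\emph{Conclusion.}
Changing the signs of $m_0$ and $\nu_0$ preserves $U$ and exchanges the
labels $0_\pm$. So \eqref{eq:key} and $L_{-\gamma}=-L_\gamma$ give
\[
\int_{0_-}^{1_-}\omega_{\ge1}
=-L_{2e_0}+L_{2e_1}+L_{(1,-1,-1)}+L_{(1,-1,1)} .
\]
Subtracting \eqref{eq:key}, we obtain \eqref{eq:path-s} for $s=0$.
\end{proof}

\subsection{The confluent curves}\label{sec:confluence}

\begin{proof}[Proof of Proposition \ref{prop:voros} for the other curves]
Put $m_s=\nu_s=0$ for $s\in\{0,1,\infty\}\setminus\Pev$. Take the affine
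map $X(x)$ and the vector $\bm c$ from Table \ref{table:limits}, where
$\eps>0$ is small. Note that $X(s)=s$ for all $s\in\Pev$. Direct
substitution gives
\[
(X')^2\,Q_{\rm HG}(X;{\bm m}+{\bm c})=N_\eps(x;{\bm m})/p_\eps(x)^2,
\]
and $p_\eps$ is a constant multiple of $X(X-1)$. The masses
${\bm m}+{\bm c}$ satisfy the Gauss assumptions for small $\eps$. In the
coordinate $x$, the Gauss equation \eqref{eq:U} with these masses and the
parameters $\nu_s$ has potential
\[
U_\eps=N_\eps(x;\hat{\bm m})/p_\eps^2+\hbar^2R_{p_\eps}.
\]
We denote its forms by $\omega^\eps_k$ and $\lambda_s^\eps$. The table shows
that $p_\eps\to p$ and $N_\eps\to N$ as polynomials in $x$ and $\bm m$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lccccc}\hline
Curve & $X$ & ${\bm c}=(c_0,c_1,c_\infty)$ & $p_\eps$ & $N_\eps$
 & $n\cdot{\bm c}\to0$\\ \hline\hline
Deg.\ Gauss & $x$ & $(\eps,0,0)$ & $p$ & $N+\eps^2(1-x)$ & always\\
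Legendre & $\frac{1+x}2$ & $(\eps,\eps,0)$ & $p$ & $N+4\eps^2$ & always\\
Kummer & $-\eps x$ & $(0,\frac1{2\eps},\frac1{2\eps})$ & $x(1+\eps x)$
 & $\frac{x^2}4+(\mu x+m_0^2)(1+\eps x)$ & $n_1=-n_\infty$\\
Whittaker & $\eps x$ & $(\eps,\frac1{2\eps},\frac1{2\eps})$ & $x(1-\eps x)$
 & $\frac{x^2}4+(\eps^2-\mu x)(1-\eps x)$ & $n_1=-n_\infty$\\
Weber & $\frac{1+\sqrt\eps\,x}2$
 & $(\frac1{4\eps},\frac1{4\eps},\frac1{2\eps})$ & $1-\eps x^2$
 & $\frac{x^2}4-\mu(1-\eps x^2)$ & $n_0=n_1=-n_\infty$\\
Bessel & $\eps^2x$ & $(0,\frac1{2\eps},1)$ & $x(1-\eps^2x)$
 & $\frac x4+(m_0^2-\eps^2x)(1-\eps^2x)$ & never\\ \hline
\end{tabular}
\medskip
\caption{Limits of the Gauss curve, with $\mu=m_\infty+\eps m_\infty^2$.
The last column says which $n\in\{\pm1\}^3$ have $n\cdot{\bm c}\to0$. For
all the others $|n\cdot{\bm c}|\to\infty$.}
\label{table:limits}
\end{table}

\smallskip\noindent\emph{Limit of the integrals.}
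On any compact subset of $\bbP^1\setminus\mathcal B$ we have $N_\eps/N\to1$
uniformly. Over such a set we identify the two double covers by
$\sqrt{N_\eps}=\sqrt N\,(N_\eps/N)^{1/2}$. Away from $\mathcal B$, $\infty$
and the zeros of $p$, the Riccati recursion shows that
$\omega_k^\eps\to\omega_k$ locally uniformly. Now let $k\ge1$, and take a
small disc around any unramified point of $\overline\Sigma$. For small
$\eps$, the form $\omega_k^\eps$ is holomorphic on the closed disc by
\S\ref{sec:gauss}, and it converges on the boundary. By the maximum
principle it converges on the whole disc. Thus $\omega_k$ is holomorphic
away from the ramification points, and
$\int_{\beta_s}\omega_k^\eps\to\int_{\beta_s}\omega_k$.

The identification also respects the labels $s_\pm$. Indeed,
$\lambda_s^\eps\to\lambda_s$ on a small circle around $s_+$. Inside this
circle $\lambda_s^\eps$ has a single pole, of residue $\pm1$, so the residue
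is $+1$ for small $\eps$. Hence $V_{\beta_s}$ is the termwise limit of the
Voros coefficient $V_{\beta_s}$ of the Gauss curve.

\smallskip\noindent\emph{Limit of the formula.}
Consider \eqref{eq:path-s} for the Gauss curve with masses
${\bm m}+{\bm c}$. By \eqref{eq:L}, a term $L_n$ tends to zero if
$|n\cdot{\bm c}|\to\infty$. If $n\cdot{\bm c}\to0$, it tends to the term
indexed by the restriction of $n$ to $\Pev$. So $L_{2e_s}$ survives exactly
when $c_s=0$, that is, when $s\in P_2$. By the last column of Table
\ref{table:limits}, each vector in $\{\pm1\}^{\Pev}$ is the restriction of
$2,4,1,2,1,0$ surviving sign vectors in the six rows respectively. These
numbers are the values of $d$, which proves \eqref{eq:path-s}.
\end{proof}

\section{Solution of the BPS Riemann-Hilbert problem and the
\texorpdfstring{$\tau$}{tau}-function}
\label{sec:final}

\subsection{Borel sum of Stirling's series}

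The Borel transform of $\sum_{k\ge1}a_k\hbar^k$ is
$g(\zeta)=\sum_{k\ge1}a_k\zeta^{k-1}/(k-1)!$. The series is \emph{Borel
summable} along $\ell$ if $g$ converges near $0$ and continues to a sector
around $\ell$ with at most exponential growth. Its Borel sum $\cS_\ell$ is
then the analytic continuation of $\int_\ell g(\zeta)e^{-\zeta/\hbar}d\zeta$.
Borel summation is linear and commutes with the exponential
\cite[\S13]{Sauzin}.

\begin{lem}[cf.\ \cite{Bri19,Bar}]\label{lem:Lambda}
Let $u=z/\hbar+\eta$ be as in \eqref{eq:L}.
\begin{enumerate}
\item[(i)] If $z\in\bbH_\ell$, then $L(u)$ is Borel summable along $\ell$,
and $\cS_\ell e^{L(u)}=\Lambda(u)$ is meromorphic on $\bbH_\ell$.
\item[(ii)] If $z\in\bbH_\ell$, then $\Lambda(u)\to1$ as $\hbar\to0$ in
$\bbH_\ell$, and $\log|\Lambda(u)|=O(\log|\hbar|)$ as $\hbar\to\infty$ in
$\bbH_\ell$.
\item[(iii)] If ${\rm Im}(z/\hbar)<0$, then
$\Lambda(u)\Lambda(1-u)=(1-e^{-2\pi iu})^{-1}$.
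\end{enumerate}
\end{lem}

\begin{proof}
If $z\in\bbH_\ell$, then $w=z/\hbar$ stays in a sector
$|\arg w|\le\pi-\delta$ as $\hbar$ ranges over $\bbH_\ell$. In particular
$\Lambda(u)$ is meromorphic there.

(i) This is Binet's formula with a shift. The Borel transform of $L(u)$ is
$b(\zeta/z)/\zeta$, where
\[
b(v)=\sum_{k\ge1}\frac{B_{k+1}(1-\eta)}{(k+1)!}\,v^k
=\frac{e^{-\eta v}}{1-e^{-v}}-\frac1v+\eta-\frac12 .
\]
On each sector $|\arg v|\le\frac\pi2-\delta$, the function $b$ is
holomorphic and grows at most exponentially. Hence $L(u)$ is summable along
every $\ell$ with $z\in\bbH_\ell$, and these sums continue one another. It
remains to show that $\int_0^\infty b(v)e^{-wv}\,dv/v=\log\Lambda(u)$ for
large $w>0$. Both sides tend to zero as $w\to+\infty$, and both have second
derivative
\[
\sum_{j\ge0}\frac1{(w+\eta+j)^2}-\frac1w+\frac{\eta-\frac12}{w^2}.
\]
So they are equal.

(ii) The first claim is Stirling's formula. As $w\to0$ in the sector,
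$e^ww^{-w}\to1$, while $\Gamma(w+\eta)$ is meromorphic at $w=0$. So
$|\Lambda(u)|$ is comparable to a fixed power of $|w|$.

(iii) Here $\log(-w)=\log w+\pi i$. By Euler's reflection formula,
\[
\Lambda(u)\Lambda(1-u)=\frac{e^{\pi i(u-1/2)}}{2\pi}\,\Gamma(u)\Gamma(1-u)
=\frac{e^{\pi iu}}{2i\sin\pi u}=\frac1{1-e^{-2\pi iu}}. \qedhere
\]
\end{proof}

\subsection{The Voros solution}

We can now prove Theorem \ref{thm:intro} in its precise form.

\begin{thm}\label{thm:main}
The Voros symbols of ${\bm E}({\bm\nu})$ are Borel summable along every
non-BPS ray $\ell$. The functions
\[
X_{\ell,\gamma+\beta}=\sigma(\gamma+\beta)\,e^{-V_\gamma}\,\cS_\ell e^{V_\beta}
\qquad(\gamma\in\Gamma,\ \beta\in\Gamma^*)
\]
solve Problem \ref{prob} for the almost-doubled BPS structure, with
constant term
\begin{equation}\label{eq:xi}
\xi_{\bm\nu}(\gamma+\beta)=\sigma(\gamma+\beta)\,e^{\pi i\nu(\gamma)} .
\end{equation}
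\end{thm}

\begin{proof}
The series $V_\gamma$ is finite and is its own Borel sum. Since $\ell$ is
not BPS, each active pair $\pm\gamma$ has exactly one member with
$Z(\gamma)\in i\bbH_\ell$, that is, with $Z(\gamma)/2\pi i\in\bbH_\ell$. We
use these representatives in \eqref{eq:path}. Proposition \ref{prop:voros}
and Lemma \ref{lem:Lambda}(i) then give summability, and
\begin{equation}\label{eq:X}
X_{\ell,\alpha}=e^{-Z(\alpha)/\hbar}\,\xi_{\bm\nu}(\alpha)
\prod_{Z(\gamma)\in i\bbH_\ell}
\Lambda_\gamma^{\,\Omega(\gamma)\langle\alpha,\gamma\rangle}
\qquad(\alpha\in\GD).
\end{equation}
Here $\gamma$ runs over active classes,
$\Lambda_\gamma=\Lambda(\frac12+u_\gamma)$ for odd $\gamma$, and
$\Lambda_\gamma^2=\Lambda(u_\gamma)\Lambda(1+u_\gamma)$ for even $\gamma$.
In the even case $\langle\alpha,\gamma\rangle$ is even, so no square root
occurs. Thus $X_{\ell,\alpha}$ is meromorphic on $\bbH_\ell$. It is twisted
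multiplicative because $\sigma$ is. Properties (RH2) and (RH3) follow from
Lemma \ref{lem:Lambda}(ii).

For (RH1), passing from $\ell_1$ to $\ell_2$ replaces the representative
$-\gamma$ by $\gamma$ exactly when $Z(\gamma)\in\Delta$. Hence
\[
\frac{X_{\ell_2,\alpha}}{X_{\ell_1,\alpha}}
=\prod_{Z(\gamma)\in\Delta}
(\Lambda_\gamma\Lambda_{-\gamma})^{\Omega(\gamma)\langle\alpha,\gamma\rangle}.
\]
For such $\gamma$ and for $\hbar\in\bbH_{\ell_1}\cap\bbH_{\ell_2}$ we have
${\rm Re}(Z(\gamma)/\hbar)>0$, which is the hypothesis of Lemma
\ref{lem:Lambda}(iii). Each factor $\Lambda(u)$ in $\Lambda_\gamma$ is
paired with the factor $\Lambda(1-u)$ in $\Lambda_{-\gamma}$, and
\eqref{eq:cycle} gives
$e^{-2\pi iu}=\sigma(\gamma)e^{-V_\gamma}=X_{\ell_1,\gamma}$. So the factor
indexed by $\gamma$ equals
$(1-X_{\ell_1,\gamma})^{\Omega(\gamma)\langle\gamma,\alpha\rangle}$, as
required.
\end{proof}

\subsection{BPS \texorpdfstring{$\tau$}{tau}-function and the Voros potential}

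Now let $\bm m$ vary locally, keeping $\bm\nu$ fixed and $\ell$ non-BPS. A
\emph{BPS $\tau$-function} \cite{Bri19,IK-II} for the above solution is a
possibly multivalued function $\tau_\ell({\bm m},\hbar)$ satisfying
\begin{equation}\label{eq:tau}
\partial_{m_s}\log\tau_\ell=-\partial_\hbar\log X_{\ell,\beta_s}
\qquad(s\in\Pev).
\end{equation}
A termwise primitive of $L(u)$ with respect to $z$ is
\[
\Phi(u)=h(u)\,\hbar\log z-\sum_{k\ge2}
\frac{B_{k+1}(1-\eta)}{(k-1)k(k+1)}\,\frac{\hbar^k}{z^{k-1}},
\qquad h(u)=\tfrac12B_2(1-\eta).
\]
Define $\Phi_\gamma$ and $h_\gamma$ from $\Phi$ and $h$ by the rule
\eqref{eq:Lgamma}, and put
\[
\phi=\sum_{Z(\gamma)\in i\bbH_\ell}\Omega(\gamma)\,\Phi_\gamma,\qquad
c_\ell=\prod_{Z(\gamma)\in i\bbH_\ell}\hbar^{\,\Omega(\gamma)h_\gamma}.
\]
The series $\phi$ is the \emph{Voros potential} of \cite{IK-II}.

\begin{coro}[{\cite[Theorem 1.2]{IK-II}}]\label{coro:tau}
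We have $\partial_{m_s}\phi=V_{\beta_s}$, and
$\tau_\ell=c_\ell\,\cS_\ell e^{-\partial_\hbar\phi}$ is a BPS
$\tau$-function which depends only on ${\bm m}/\hbar$.
\end{coro}

\begin{proof}
For $z=Z(\gamma)/2\pi i$ we have
$\partial z/\partial m_s=\langle\beta_s,\gamma\rangle$, so the first claim
is \eqref{eq:path}. With $b$ as in Lemma \ref{lem:Lambda} we have
$h(u)=b'(0)$, and the positive powers of $\hbar$ in
$-\partial_\hbar\Phi(u)$ have Borel transform
$(b'(\zeta/z)-b'(0))/\zeta$. This series is therefore summable, and
\[
T:=h(u)\log\hbar-\cS_\ell\,\partial_\hbar\Phi(u)
=-b'(0)\log w+\int_0^\infty\bigl(b'(v)-b'(0)\bigr)e^{-wv}\,\frac{dv}v
\]
depends only on $w$. Integration by parts gives
\[
\frac{dT}{dw}=-\int_0^\infty b'(v)e^{-wv}dv
=-w\int_0^\infty b(v)e^{-wv}dv=w\,\frac d{dw}\log\Lambda(u).
\]
This continues $T$ to $\bbH_\ell$ away from the poles of $\Lambda(u)$, and
shows that $\partial_zT=-\partial_\hbar\log\Lambda(u)$. Summing over
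$\gamma$ and comparing with \eqref{eq:X}, we obtain \eqref{eq:tau}.
\end{proof}

\appendix
\section{Explicit form of the quantum curves}\label{app}

In this appendix $z$ is a global coordinate on
$\overline\Sigma\cong\bbP^1$, and a bar denotes $\iota$. For a curve
$y^2=Q$ in Table \ref{table:curves}, \cite[Theorem 3.5]{IKoT-I} (restated
in \cite[\S2.2]{IKoT-II}) says that the wave function is a WKB solution of
\eqref{eq:E} with
\begin{gather*}
q_1\,dx=-d\log y+\frac{2\,dz}{z-\bar z}
-\sum_{a\in D_\infty}(\nu_a+\nu_{\bar a})\frac{dz}{z-a},\\
r_1\,dx=y\sum_{a\in D_\infty}(\nu_a-\nu_{\bar a})\frac{dz}{z-a},\qquad
r_2\,dx=y\sum_{s\in P_2}\frac{\nu_{s_+}\nu_{s_-}}{m_s}
\Bigl(\frac{dz}{z-s_+}-\frac{dz}{z-s_-}\Bigr).
\end{gather*}
A fraction $dz/(z-a)$ is read as zero if $a$ is the point $z=\infty$. We
check that these are the coefficients used in \S\ref{sec:voros}.

The form in the last bracket is $\lambda_s$, and
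$y\lambda_s=\frac12\partial_{m_s}Q\,dx$ by \eqref{eq:lambda}. Moreover
$\partial_{m_s}^2Q$ equals $m_s^{-1}\partial_{m_s}Q$ for $s\in P_2$ and
vanishes otherwise. This gives $r_1$ and $r_2$.

For $q_1$, suppose first that $\deg N=2$. Choose $z$ so that $x$ is an
affine function of $z+1/z$. Then $\bar z=1/z$, and $\sqrt N$ is
proportional to $z-1/z$. The first two terms of $q_1dx$ add up to
$d\log p+d\log z$. The pair $s_\pm$ contributes
$-\kappa_s\bigl(d\log(x-s)+d\log z\bigr)$ for finite $s$, and
$-\kappa_\infty\,d\log z$ for $s=\infty$. The terms in $d\log z$ cancel
because $\sum_s\kappa_s=1$. In the Bessel case take $z=\sqrt N$. The first
two terms then add up to $d\log p$, and the pair $0_\pm$ contributes
$-\kappa_0\,d\log x$.

\end{document}
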